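\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\obj}{\mathcal{O}}
\newcommand{\csr}{\textsc{CSR}}
\newcommand{\pls}{\textsc{PLS}}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1.}}

\title{Isosceles Is Enough: Equilibria of Capacitated Selfish Replication Games Beyond Hierarchical Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Capacitated Selfish Replication (\csr) game, each node of a network fills a bounded cache with objects and fetches every other object from its nearest copy. Gopalakrishnan et al.\ showed that a pure Nash equilibrium can be found in polynomial time when the network is hierarchical.

We determine exactly which networks, directed or undirected, guarantee an equilibrium. They are those with no three nodes $x,y,z$ whose access costs satisfy $d_{yx}<d_{yz}$ and $d_{zy}<d_{zx}$. For undirected networks this says that every triangle is isosceles. On each such network we find an equilibrium in polynomial time, and on every other network we construct a three-object game that has none. We also prove the conjecture of Gopalakrishnan et al.\ that finding an equilibrium is \pls-hard for undirected networks with binary object preferences, and we locate the threshold: the problem is solvable in polynomial time for three objects and \pls-complete for four.
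\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that several sites mirror parts of a large software archive. Each site has room for a few packages and downloads the others from the closest site that has them. A package is worth less disk space once a neighbor starts to mirror it, so one site's decision can set off a chain of revisions elsewhere. Which networks ensure that some assignment of packages leaves every site content? When such an assignment exists, can it be found quickly?

Gopalakrishnan, Kanoulas, Karuturi, Pandu Rangan, Rajaraman and Sundaram~\cite{G} studied these questions through Capacitated Selfish Replication (\csr) games. Their main theorem is a polynomial-time construction of a pure Nash equilibrium on \emph{hierarchical} networks, whose access costs form an ultrametric. They also showed that equilibria exist on all undirected networks when object preferences are \emph{binary}, that is, when each node wants some objects equally and the rest not at all. They conjectured that these equilibria are \pls-hard to find. We extend their main theorem to the largest possible class of networks, and we prove their conjecture.

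\subsection{Our results}
Let $d_{ij}$ be the cost for node $i$ of accessing an object at node $j$. Three distinct nodes form a \emph{skew triple} $(x,y,z)$ if
\[
d_{yx}<d_{yz}\qquad\text{and}\qquad d_{zy}<d_{zx}.
\]
A network is \emph{skew-free} if it has no skew triple. A game on a network specifies the objects, the cache capacities, the utilities, and each node's cost of reaching a server that stores everything. We allow all \emph{ranked} utilities (Section~\ref{sec:model}). These include the sum, the maximum and every $L_p$ norm of weighted access costs, and they may differ from node to node.

\begin{theorem}\label{thm:main}
For every network, directed or undirected, the following are equivalent.
\begin{enumerate}
\item[(a)] The network is skew-free.
\item[(b)] Every \csr\ game on it with ranked utilities has an equilibrium.
\item[(c)] Every \csr\ game on it with sum utilities, unit caches and three objects has an equilibrium.
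\end{enumerate}
When these hold, the equilibrium in (b) can be found in polynomial time.
\end{theorem}

An undirected network is skew-free exactly when no triangle has three different side lengths. A hierarchical network satisfies the stronger condition that the two \emph{longest} sides of each triangle are equal. The gap is large: for example, the shortest-path metric of every graph of diameter two is skew-free. By Gallai's theorem on colorings without rainbow triangles~\cite{Gallai,GS}, the undirected skew-free networks are those obtained from a tree by placing an arbitrary symmetric two-valued cost function on the children of each internal node. Two leaves then inherit the cost between the two children of their least common ancestor that contain them. For a directed example, take any partial order on the nodes, and let $d_{ij}$ be $1$ if $j$ is above $i$ and $2$ otherwise. We prove Theorem~\ref{thm:main} in Sections~\ref{sec:skewfree} and~\ref{sec:nonexist}.

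Sections~\ref{sec:binary} and~\ref{sec:pls} classify the complexity of binary preferences.

\begin{theorem}\label{thm:binary}
Consider \csr\ games on undirected networks with binary preferences and $m$ objects, in which each node is interested in at most $\ell$ objects.
\begin{enumerate}
\item[(a)] If $m\le3$ or $\ell\le2$, an equilibrium can be found in polynomial time.
\item[(b)] For all fixed $m\ge4$ and $\ell\ge3$, finding an equilibrium is \pls-complete, even with unit caches and metric costs in $[1,2]$. The same is true for each fixed $m\ge4$ when every node is interested in all objects.
\end{enumerate}
\end{theorem}

Table~\ref{tab:results} compares these results with those of~\cite{G}.

\begin{table}[ht]
\centering\small
\begin{tabular}{||l|l|l||}\hline
{\bf Setting} & {\bf Result in \cite{G}} & {\bf This paper}\\ \hline\hline
Networks that guarantee equilibria & Hierarchical, in P & Exactly skew-free, in P (\ref{sec:skewfree}, \ref{sec:nonexist})\\ \hline
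Binary, three objects & In \pls & In P (\ref{sec:three})\\ \hline
Binary, two interests per node & In \pls & In P (\ref{sec:two})\\ \hline
Binary, four or more objects & In \pls & \pls-complete (\ref{sec:pls})\\ \hline
\end{tabular}
\caption{Existence and computation of equilibria. The last three rows concern arbitrary undirected networks. Section numbers are in parentheses.}\label{tab:results}
\end{table}

\subsection{Related work}
Selfish caching without capacities was introduced by Chun et al.~\cite{Chun}. With capacities, equilibria were found for one-level hierarchies in~\cite{Laoutaris,Pollatos} and for all hierarchies in~\cite{G}. Pacifici and D\'an~\cite{PD} proved existence when the nodes form an arbitrary undirected graph and each node obtains an object locally, from a neighbor, or from a server. This corresponds to a network with two cost values, so one condition on triangles accounts for both lines of work. Our algorithm shares with~\cite{G} the principle that each node only moves up in its ranking of object--distance pairs, but it uses no fictional players. Our non-existence proof, like the gadgets of~\cite{G}, uses a cycle of best responses among three nodes.

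For two objects, \cite{G} gives a polynomial-time algorithm on every undirected network. Etesami and Ba\c{s}ar studied binary preferences in the special case where costs are hop distances in an unweighted graph of players and every player wants every object. In that case they find equilibria efficiently for fewer than five objects, for graphs of large minimum degree, and for trees; see~\cite{EB}. Theorem~\ref{thm:binary} concerns the model of~\cite{G}, with arbitrary symmetric costs. It shows that their four-object result does not extend to that model unless all of \pls\ is solvable in polynomial time. Approximation algorithms appear in~\cite{EB,E}.

The class \pls\ is due to Johnson, Papadimitriou and Yannakakis~\cite{JPY}. Our hardness proof steers otherwise indifferent players by weak signals that a circuit computes, an idea that goes back to Krentel~\cite{Krentel} and Sch\"affer and Yannakakis~\cite{SY}. The closest hardness result that we know is that of Scheder and Tantow~\cite{ST} for Max-4-SAT with lexicographic weights. We do not use it, but we borrow their greedy algorithm for lexicographic 2-SAT in Section~\ref{sec:two}. The threshold between three and four objects parallels the one for recoloring graphs~\cite{CHJ,BC}. We use the orientation of a $3$-colored graph from~\cite{CHJ}, and our chains of repeaters resemble the forbidding paths of~\cite{BC}.

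\section{A model for \csr\ games}\label{sec:model}
A \emph{network} is a set $V$ of $n$ nodes with access costs $d_{ij}>0$ for $i\ne j$. No triangle inequality is assumed. The network is \emph{undirected} if $d$ is symmetric.

\para{\csr\ games} There is a set $\obj$ of $m$ unit-size objects. A server outside $V$ stores all of them, and node $i$ reaches it at cost $s_i>0$. Node $i$ has a capacity $c_i\in\{1,\dots,m\}$ and chooses a set $P_i\subseteq\obj$ of at most $c_i$ objects. For a placement $P=(P_i:i\in V)$, let
\[
t_i(P,\alpha)=\min\{d_{ij}: j\ne i,\ \alpha\in P_j\},
\]
where $\min\emptyset=\infty$. This quantity lies in $T_i=\{d_{ij}:j\neq i\}\cup\{\infty\}$ and does not depend on $P_i$. Given weights $r_i(\alpha)\ge0$, the \emph{sum utility} of $i$ is
\[
-\sum_{\alpha\notin P_i} r_i(\alpha)\min\{t_i(P,\alpha),s_i\}.
\]
Preferences are \emph{binary} if the utilities have this form and each $r_i$ is the indicator of an \emph{interest set} $S_i\subseteq\obj$. An \emph{equilibrium} is a placement in which no node can increase its utility by changing its own set.

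\para{Ranked utilities} The utility of $i$ is \emph{ranked} if there are real \emph{values} $v_i(\alpha,t)$, for $\alpha\in\obj$ and $t\in T_i$, that are nondecreasing in $t$ and have the following property. Whatever the other nodes store, any $c_i$ objects with the largest values $v_i(\alpha,t_i(P,\alpha))$ form a best response. Algorithms receive the table of values as input. For the sum, the maximum, or an $L_p$ norm of the weighted access costs, we may take
\[
v_i(\alpha,t)=r_i(\alpha)\min\{t,s_i\}.
\]
The definition also covers a separate server for each object, as in~\cite{Pollatos}.

\para{Relation to the ordinal framework} For unit caches, the values express the pair preference order on which the analysis in~\cite{G} rests. Section~5.1 of that paper derives the order from two axioms, monotonicity and consistency. We assume the order directly, because its existence depends on how consistency is formulated. The next two paragraphs explain this and are not used later.

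Suppose that a node with a unit cache has a monotone total preorder on vectors of access costs. Suppose also that its comparison between storing $\alpha$ and storing $\beta$ depends only on the costs $t_\alpha,t_\beta\in T_i$ of the nearest other copies. Then its utility is ranked. To see this, start with the vector $b=(\infty,\dots,\infty)$. Repeatedly pick a best response $\alpha$ to $b$, give $(\alpha,b_\alpha)$ the next highest value, and lower $b_\alpha$ by one step in $T_i$. When $b_\alpha$ cannot be lowered, give all remaining pairs a common lowest value. For any vector $t$, its highest-valued pair $(\alpha,t_\alpha)$ was picked when $b\ge t$ and $b_\alpha=t_\alpha$. Storing $\alpha$ is at least as good as storing $\beta$ at $b$. By monotonicity this persists when $b_\beta$ is lowered to $t_\beta$, and hence it holds at $t$.

The consistency axiom as written in~\cite{G} is weaker, since it lets a strict comparison become a tie, and it does not suffice for existence. Take two nodes with unit caches at mutual cost $1$, a server at cost $2$, and objects $\mathbb Z_3$. Give a node utility $0$ if its cache is empty, $2$ if it stores $a+1$ while the other stores $a$, and $1$ otherwise. This utility is monotone. A node strictly prefers $a+1$ to $a$ only if the other stores $a$, and strictly prefers $a$ to $a+1$ only if the other stores $a+2$. The nearest other copy of $a$ differs in these two situations, so the weak axiom holds. There is no equilibrium, since each node would have to store the successor of the other's object.

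\para{Unit cache capacity} A \emph{unit instance} consists of nodes, objects, real costs of any sign, and values nondecreasing in $t$. A placement for it is \emph{stable} if each node $i$ stores exactly one object, and that object maximizes $v_i(\alpha,t_i(P,\alpha))$.

Given a game with ranked utilities, replace each node $i$ by $c_i$ \emph{twins}. Twins of $i$ reach twins of $j\ne i$ at cost $d_{ij}$, and reach one another at cost $-1$. They inherit the values of $i$, and $v_i(\alpha,-1)$ is a constant below all other values.

\begin{lemma}\label{lem:twins}
If the network is skew-free or undirected, so is this unit instance. Merging the twins in a stable placement gives an equilibrium of the game.
\end{lemma}
\begin{proof}
Symmetry is clearly preserved. Let $(x,y,z)$ be a skew triple of the unit instance. Both $d_{yz}$ and $d_{zx}$ exceed another cost, so $z$ is a twin of neither $y$ nor $x$. Since $d_{zy}\ne d_{zx}$, the nodes $x$ and $y$ are not twins either. The triple therefore comes from a skew triple of the original network.

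In a stable placement the twins of $i$ store distinct objects. Otherwise, as $c_i\le m$, some object is stored by none of them, and a twin holding a duplicate would prefer it. Stability now says that every object in the merged set $P_i$ has value at least that of every object outside $P_i$. So $P_i$ is a best response.
\end{proof}

\section{Skew-free networks}\label{sec:skewfree}
We construct a stable placement for a skew-free unit instance. For $t\in T_i$, define the ball
\[
B_i(t)=\{j\ne i: d_{ij}<t\}.
\]
Thus $t_i(P,\alpha)\ge t$ exactly when no node of $B_i(t)$ stores $\alpha$. We will often use the fact that if a ball around $i$ contains $j$ but not $k\neq i$, then $d_{ij}<d_{ik}$.

\para{Levels and candidates} Each node $i$ has a \emph{level} $\lambda_i$, which is the value that it has been guaranteed so far. We say that $i$ \emph{wants} $\alpha$ if $v_i(\alpha,t)>\lambda_i$ for some $t\in T_i$. In that case let $R_i(\alpha)$ be the least such $t$, and put $A_i(\alpha)=B_i(R_i(\alpha))$. As $\lambda_i$ increases, the ball $A_i(\alpha)$ can only grow, until $i$ stops wanting $\alpha$ for good.

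Node $i$ is a \emph{candidate} for $\alpha$ if it wants $\alpha$ and no node of $A_i(\alpha)$ stores $\alpha$. A node may be a candidate for the object that it already stores. A candidate $j$ for $\alpha$ is \emph{safe} if every candidate $i$ for $\alpha$ with $i\in A_j(\alpha)$ satisfies $j\in A_i(\alpha)$. In an undirected network, a candidate with the least radius $R_j(\alpha)$ is safe. The following lemma covers the general case.

\begin{lemma}\label{lem:safe}
If an object has a candidate, then it has a safe candidate.
\end{lemma}
\begin{proof}
Fix the object and omit it from the notation. For candidates $i$ and $j$, write $j\prec i$ if $i\in A_j$ and $j\notin A_i$. This relation is asymmetric, and we claim that it is transitive.

Let $j\prec i\prec k$. The three nodes are distinct, and $d_{ik}<d_{ij}$ because $A_i$ contains $k$ but not $j$. If $k\notin A_j$, then $d_{ji}<d_{jk}$, and $(k,i,j)$ is skew. If $j\in A_k$, then $d_{kj}<d_{ki}$, and $(j,k,i)$ is skew. Hence $k\in A_j$ and $j\notin A_k$, that is, $j\prec k$.

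So $\prec$ is a strict partial order on a finite set, and any maximal element is safe.
\end{proof}

\para{The algorithm}

\smallskip\noindent{\it Initialization.} All caches are empty and all levels are $-\infty$.

\smallskip\noindent{\it Step.} If no object has a candidate, stop. Otherwise choose an object $\alpha$ and a safe candidate $j$ for it, and let $\rho=R_j(\alpha)$. Set
\[
P_j=\{\alpha\},\qquad C_j=B_j(\rho),\qquad \lambda_j=v_j(\alpha,\rho).
\]

We call $C_j$ the \emph{territory} of $j$. The next lemma shows that no node ever takes an object inside the territory of a node that stores it.

\begin{lemma}\label{lem:invariant}
After every step, the following hold for each node $k$ with $P_k=\{\beta\}$.
\begin{enumerate}
\item No node of $C_k$ stores $\beta$.
\item Every node $i\in C_k$ that wants $\beta$ satisfies $k\in A_i(\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements are vacuous initially. Assume that they hold before a step in which $j$ takes $\alpha$.

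First let $k\ne j$. Statement~2 persists because levels never decrease. Statement~1 could fail only if $\beta=\alpha$ and $j\in C_k$. But then statement~2 gives $k\in A_j(\alpha)$ before the step, so $j$ was not a candidate.

Now let $k=j$. The new territory $C_j$ is the ball $A_j(\alpha)$ from before the step, so statement~1 holds because $j$ was a candidate. For statement~2, let $i\in C_j$ want $\alpha$. The step does not change $A_i(\alpha)$. If $i$ was a candidate for $\alpha$, then $j\in A_i(\alpha)$ because $j$ was safe. Otherwise some node $h\in A_i(\alpha)$ stored $\alpha$ before the step. Suppose that $j\notin A_i(\alpha)$. Then $h\ne j$ and $d_{ih}<d_{ij}$. Since $j$ was a candidate, $h\notin C_j$, and so $d_{ji}<d_{jh}$. This makes $(h,i,j)$ a skew triple, a contradiction.
\end{proof}

\begin{theorem}\label{thm:algorithm}
For a \csr\ game with ranked utilities on a skew-free network, an equilibrium exists and can be found in polynomial time.
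\end{theorem}
\begin{proof}
By Lemma~\ref{lem:twins} it suffices to treat a skew-free unit instance, say with $N\le nm$ nodes. Each step strictly increases one level, and the level of $i$ takes at most $m|T_i|\le mN$ finite values. So there are at most $mN^2$ steps. Each step takes polynomial time, since candidacy and safety can be tested from their definitions.

By Lemma~\ref{lem:safe}, the algorithm runs until there are no candidates. At that point every node stores an object: a node of level $-\infty$ has $A_i(\alpha)=B_i(\min T_i)=\emptyset$, and would be a candidate. If $v_i(\alpha,t_i(P,\alpha))>\lambda_i$ for some $i$ and $\alpha$, then $R_i(\alpha)\le t_i(P,\alpha)$, and again $i$ would be a candidate. Thus every object has value at most $\lambda_i$ for $i$. By statement~1 of Lemma~\ref{lem:invariant}, the object that $i$ stores has value at least $\lambda_i$. The placement is stable.
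\end{proof}

The proof compares costs for only one object at a time. Theorem~\ref{thm:algorithm} therefore remains true if each object has its own skew-free cost function, for instance its own hierarchy. It also remains true if some costs $d_{ij}$ are zero.

\section{Non-existence of equilibria}\label{sec:nonexist}
We now show that one skew triple is enough to destroy the guarantee, whatever the rest of the network is.

\begin{theorem}\label{thm:nonexist}
On every network with a skew triple there is a \csr\ game with sum utilities, unit caches and three objects that has no equilibrium.
\end{theorem}
\begin{proof}
Let $(x,y,z)$ be skew, and let the objects be $\alpha,\beta,\gamma$. Put
\[
\mu=\min\{d_{xy},d_{xz}\},\qquad M=\max\{d_{xy},d_{xz}\},\qquad
a=\min\{d_{yw}:w\notin\{x,y\}\}.
\]
The server costs and weights are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|ccc}
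i&s_i&r_i(\alpha)&r_i(\beta)&r_i(\gamma)\\ \hline
x&4Md_{xz}/\mu&0&\mu/(2d_{xz})&1\\
y&d_{yz}&(d_{yx}+d_{yz})/(2a)&0&1\\
z&d_{zx}&0&(d_{zy}+d_{zx})/(2d_{zx})&1\\
\text{others}&1&1&0&0
\end{array}
\]
Suppose that $P$ is an equilibrium. Each node $i$ stores an object that maximizes $r_i(\cdot)\min\{t_i(P,\cdot),s_i\}$. All costs are positive, so this object has positive weight. In particular, all nodes outside the triple store $\alpha$, while $x$ and $z$ do not.
\begin{itemize}
\item For $y$, the value of $\alpha$ is $(d_{yx}+d_{yz})/2$. The value of $\gamma$ is $d_{yx}$ if $x$ stores it, and $d_{yz}$ otherwise. So $y$ stores $\gamma$ if and only if $x$ does not.
\item For $z$, the value of $\beta$ is $(d_{zy}+d_{zx})/2$. The value of $\gamma$ is $d_{zy}$ if $y$ stores it, and $d_{zx}$ otherwise. So $z$ stores $\gamma$ if and only if $y$ does not.
\item Exactly one of $y,z$ therefore stores $\gamma$. As $s_x\geq M$, the value of $\gamma$ for $x$ lies in $[\mu,M]$. The value of $\beta$ for $x$ is $\mu/2$ if $z$ stores $\beta$, and $2M$ otherwise. So $x$ stores $\gamma$ if and only if $z$ does not.
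\end{itemize}
These three equivalences are contradictory.
\end{proof}

Theorem~\ref{thm:algorithm} gives (a)$\Rightarrow$(b) in Theorem~\ref{thm:main}, the implication (b)$\Rightarrow$(c) is immediate, and Theorem~\ref{thm:nonexist} gives (c)$\Rightarrow$(a). This proves Theorem~\ref{thm:main}.

The construction chooses the server costs. The equivalence of (a) and (b) also holds if the server is fixed in advance and is farther from each node than all other nodes are. In that case let $i$ charge itself $\min\{d_{ij},s_i\}$ for an access at $j$ and $s_i$ for an access at the server, with $s_i$ as in the table. The charge is nondecreasing in the true cost, and the resulting game is the one above.

\section{Undirected networks with binary object preferences}\label{sec:binary}
For binary preferences, let $s_{i\alpha}$ be $s_i$ if $\alpha\in S_i$ and $0$ otherwise. The unit instance of Lemma~\ref{lem:twins} can then be given the values
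\begin{equation}\label{eq:binary}
v_i(\alpha,t)=\min\{t,s_{i\alpha}\}.
\end{equation}

We recall why the problem lies in \pls, as shown in~\cite{G}. Count a conflict of length $d_{ij}$ for each pair $i,j$ that store the same object, and a conflict of length $s_{i\alpha}$ when $i$ stores $\alpha$. The value of a node is the length of its shortest conflict. An improving move removes that conflict and creates only longer ones. The vector that counts conflicts in order of increasing length therefore decreases lexicographically.

The next two subsections prove Theorem~\ref{thm:binary}(a).

\subsection{Three objects}\label{sec:three}
\begin{theorem}\label{thm:three}
For undirected networks with binary preferences over at most three objects, an equilibrium can be found in polynomial time.
\end{theorem}

We may assume that $m=3$, since objects that interest nobody can be added and later discarded. Pass to the unit instance with values~\eqref{eq:binary}. For each object $\alpha$ add a \emph{palette node} $p_\alpha$, at cost $s_{i\alpha}$ from node $i$ and at cost $-2$ from the other two palette nodes. We will color all nodes with $\mathbb Z_3$.

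\para{The algorithm} We maintain a graph $H$ on the nodes and a proper coloring $\varphi$ of $H$. Initially $H$ has no edges and $\varphi$ is arbitrary. Each edge of $H$ is oriented $u\to w$ so that $\varphi(w)=\varphi(u)+1$. Process all pairs $\{u,w\}$ in order of nondecreasing cost, as follows.
\begin{enumerate}
\item If $\varphi(u)\ne\varphi(w)$, add the pair to $H$.
\item If $\varphi(u)=\varphi(w)$ and one of the two nodes, say $u$, has no directed path to the other, let $X$ be the set of nodes reachable from $u$, including $u$. Add $1$ to the color of every node of $X$, and then add the pair to $H$.
\item Otherwise, discard the pair.
\end{enumerate}

\begin{lemma}\label{lem:cycles}
The coloring remains proper on $H$, and a directed cycle of $H$ remains a directed cycle at all later times.
\end{lemma}
\begin{proof}
Only case~2 changes colors. Edges with both ends in $X$, or with neither, keep their color differences. An edge with exactly one end in $X$ points into $X$, so its color difference changes from $1$ to $2$, and it stays properly colored. The new edge is properly colored because $u\in X$ and $w\notin X$. No arc leaves $X$, so a directed cycle lies either inside $X$ or outside it, and it keeps its orientation.
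\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The algorithm performs at most two graph searches per pair. When a pair is discarded, its ends can reach each other, so each end lies on a directed cycle of $H$. The three palette pairs are processed first, before $H$ has any cycle, so all three are added. The palette nodes thus end with distinct colors. Let each node $i$ store the object $\alpha$ with $\varphi(p_\alpha)=\varphi(i)$ in the final coloring.

By~\eqref{eq:binary}, the value of an object $\beta$ for $i$ is the least cost from $i$ to another node of color $\varphi(p_\beta)$, palette nodes included. Let $t$ be the value of the object that $i$ stores, attained by a pair $\{i,w\}$. This pair is monochromatic, so it was discarded. At that time $i$ lay on a directed cycle whose edges all have cost at most $t$. By Lemma~\ref{lem:cycles}, the two neighbors of $i$ on that cycle have final colors $\varphi(i)-1$ and $\varphi(i)+1$. Both other objects thus have value at most $t$ for $i$. The placement is stable, and Lemma~\ref{lem:twins} applies.
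\end{proof}

\subsection{Two interests per node}\label{sec:two}
\begin{theorem}
For undirected networks with binary preferences and $|S_i|\le2$ for all $i$, an equilibrium can be found in polynomial time.
\end{theorem}
\begin{proof}
A node with $c_i\ge|S_i|$ stores $S_i$, which is always a best response. Call such a node \emph{fixed}. Every other node chooses one of two objects, and we treat it as a Boolean variable.

For each variable $i$ and $\alpha\in S_i$, form the clause ``$i$ does not store $\alpha$''. Its key is the least cost from $i$ to the server or to a fixed node storing $\alpha$. For distinct variables $i,j$ and $\alpha\in S_i\cap S_j$, form the clause ``$i$ and $j$ do not both store $\alpha$'', with key $d_{ij}$. Under any assignment, the value of the object stored by $i$ is the least key of a violated clause that involves $i$.

Scan the clauses by nondecreasing key, and keep a clause if it is satisfiable together with those already kept. Each test is an instance of 2-SAT. Take an assignment that satisfies all kept clauses. Suppose that $i$ has value $t$, attained by a violated clause $C$, and that switching gives it a larger value. After the switch, all clauses of key at most $t$ that involve $i$ are satisfied, and clauses that do not involve $i$ are unaffected. So $C$ is satisfiable together with all clauses kept before it. Then $C$ would have been kept, a contradiction.
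\end{proof}

\section{\pls-hardness for four objects}\label{sec:pls}
We prove Theorem~\ref{thm:binary}(b) by a reduction from \textsc{Flip}, which is \pls-complete~\cite{JPY}. An instance is a Boolean circuit computing $f=(f_1,\dots,f_q):\{0,1\}^p\to\{0,1\}^q$. The task is to find a \emph{local optimum}: a string $y$ such that no $y'$ at Hamming distance one has $f(y')$ lexicographically larger than $f(y)$. Let $\sigma(y)$ be the first such $y'$ if there is one, and $y$ otherwise. The map $\sigma$ has a circuit of polynomial size.

The reduction keeps one candidate string for each output position of $f$. A flag for position $k$ can be raised only if its string sets output $k$ to $1$, along with all earlier outputs whose flags are raised. While a flag is down, weak signals clear its checking circuit and load the successor of the string certified by the last raised flag. If this successor were an improvement, another flag would rise.

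\subsection{List games and gates}
A \emph{list game} is a simple graph with positive integer edge weights and a nonempty list $L_u$ of colors for each node $u$. Each node picks a color from its list. Its \emph{loss} is the largest weight of an edge joining it to a node of the same color, or $0$ if there is no such edge. In an equilibrium, no node can decrease its loss by changing its color.

\begin{lemma}\label{lem:list}
Let $m\ge4$. Finding an equilibrium of a list game with colors $\{1,2,3,4\}$ reduces to finding one of a \csr\ game with $m$ objects, binary preferences, unit caches and metric costs in $[1,2]$. The interest sets can be taken to be the lists, or they can all be taken to be $\obj$.
\end{lemma}
\begin{proof}
Identify the objects with the colors $1,\dots,m$, and let $W$ exceed all weights. Give an edge of weight $w$ the cost $2-w/W$. All other pairs, and all server accesses, have cost $2$. Costs in $[1,2]$ satisfy the triangle inequality. Put $S_u=L_u$. In a \csr\ equilibrium each node stores an object from its list, and the value of such an object is $2-\text{loss}/W$. This gives an equilibrium of the list game.

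To make all interest sets full, first modify the list game. Add $m$ palette nodes, one per color, pairwise joined with weight $W+1$. Join each original node $u$ with weight $W$ to the palette node of every color outside $L_u$. Then give all nodes the full list. In an equilibrium the palette nodes have distinct colors, since each can avoid the colors of the other $m-1$. Rename the colors so that each palette node has its own. For an original node $u$, a color outside $L_u$ now has loss $W$, while a color in $L_u$ has the same loss as in the original game, which is less than $W$. So the original nodes form an equilibrium of the original game. Now apply the first construction to the modified game.
\end{proof}

From now on the colors are $1,2,3,4$.

\para{Gates} Some edges of our graph are \emph{wires}. Wires have a direction, which is used only in the analysis, and they form no directed cycle. A \emph{gate} is a node $g$ whose list consists of one \emph{idle} color $o_g$ and one or two \emph{active} colors. Its \emph{inputs} are the nodes with a wire to it. Every wire ends at a gate and obeys the following rule:
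\begin{equation}\label{eq:wire}
\text{for a wire $u\to g$, the set $L_u\cap L_g$ consists of a single active color of $g$.}
\end{equation}
In particular, a wire into an idle gate is never monochromatic, whichever color its other end takes.

An active color of $g$ is \emph{free} if no input of $g$ holds it. A gate is \emph{sound} if it is idle or holds a free color. It is \emph{settled} if it is sound and, in addition, is active whenever it has a free color. A gate with idle color $o$ and a single active color $a$ has \emph{type} $(o,a)$. A \emph{bit} is a node with two colors that stand for $0$ and $1$. A two-color gate is a bit whose active color stands for $1$.

\begin{lemma}\label{lem:block}
Given some bits, a Boolean circuit $F$ on them, and a type, one can build in polynomial time a \emph{block} of new gates, wired to these bits and to one another, with an output gate of the given type, such that the following hold.
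\begin{enumerate}
\item Every wire $u\to g$ between two gates of the block has $L_u\cap L_g=\{o_u\}$.
\item If all gates of the block are sound and the output is active, then $F$ is true.
\item If all gates of the block are settled, the output is active if and only if $F$ is true.
\end{enumerate}
\end{lemma}
\begin{proof}
By De Morgan's laws we may assume that $F$ consists of binary AND and OR operations applied to literals. We say that a literal of a bit has type $(o,a)$ if color $o$ makes it false and color $a$ makes it true.

A literal or gate of type $(o,a)$ can feed a \emph{repeater}, which is a new gate of type $(o',o)$ with $o'\notin\{o,a\}$. The repeater's active color is free exactly when its input holds $a$. Chains of repeaters convert any type to any type. Indeed, the steps $(o,a)\to(o',o)\to(a,o')$ show that the first coordinate can be made arbitrary in at most two steps. Then, for any $b\ne o$, choose a color $e\notin\{o,a,b\}$ and use
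\[
(o,a)\to(e,o)\to(b,e)\to(o,b)
\]
to set the second coordinate. We place a new chain of three to five repeaters on every connection of $F$ and at its output. This supplies all required types and keeps the graph simple.

An AND is a gate of type $(3,1)$ with two inputs of type $(1,4)$. Its active color is free exactly when both inputs are active. An OR is a gate with idle color $3$ and active colors $1,2$, with inputs of types $(1,4)$ and $(2,4)$. It has a free color exactly when some input is active. We follow it by a gate of type $(4,3)$, whose active color is free exactly when the OR gate is active.

Rule~\eqref{eq:wire} and statement~1 hold for each of these wires. Statements~2 and~3 follow by induction along the wires.
\end{proof}

\para{Weights} Each gate will be declared \emph{eager} or \emph{lazy}. Once all gates are built, number them $g_1,\dots,g_N$ so that wires go forward, and put
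\[
w(g_h)=2(N-h)+4.
\]
Every wire into $g$ has weight $w(g)$. Each gate $g$ is also joined to a private \emph{anchor} node with list $\{o_g\}$. The anchor edge has weight $w(g)-1$ if $g$ is eager, and weight $1$ if $g$ is lazy. All remaining edges of the construction will have weight $2$.

\begin{lemma}\label{lem:settled}
In an equilibrium, every gate is sound and every eager gate is settled.
\end{lemma}
\begin{proof}
Apart from its incoming wires and its anchor edge, all edges at $g$ have weight at most $w(g)-2$. An unsound gate has loss $w(g)$, whereas by~\eqref{eq:wire} its idle color gives loss at most $w(g)-1$. An idle eager gate has loss $w(g)-1$, whereas a free color gives loss at most $w(g)-2$.
\end{proof}

\subsection{The construction}
The gates of the checkers below are lazy, and all other gates are eager.

\para{Registers, checkers and flags} For $k=1,\dots,q$ in turn, create the following.
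\begin{itemize}
\item The \emph{register} $y^k$ consists of $p$ bits $y^k_1,\dots,y^k_p$, each with list $\{1,2\}$. These nodes are not gates.
\item The $k$th \emph{checker} is a block with output type $(1,2)$. It reads $y^k$ and the earlier flags $x_1,\dots,x_{k-1}$, and its circuit computes $\Phi_k(y^k)$, where
\[
\Phi_k(y)\ \Longleftrightarrow\ f_k(y)=1\ \text{ and }\ f_l(y)\ge x_l\text{ for all }l<k.
\]
\item The \emph{flag} $x_k$ is a gate of type $(3,1)$ whose only input is the output of this checker.
\end{itemize}

\para{Probes} A wire out of a register bit can prevent that bit from changing. Outside the checkers, we therefore read registers only through gates that can be switched off. Let $u$ be a register bit, let $b\in\{0,1\}$, and let $E$ be a condition on existing bits that are not register bits. Let $c$ be the color of $u$ that stands for $1-b$. Build a block for $E$ with output type $(c,4)$. Add a gate of type $(3,c)$ whose two inputs are this output and $u$. We call this gate a \emph{probe} for ``$E$ and $u=b$''. When it and its block are settled, it is active exactly when that statement is true.

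For all $k,j$, add a probe $\pi_{kj}$ for ``$x_k=1$ and $y^k_j=1$''. If all flags are $0$, let $y^*$ be the all-zero string. Otherwise let $y^*=(\pi_{K1},\dots,\pi_{Kp})$, where $K$ is the largest index with $x_K=1$. Put $z=\sigma(y^*)$. Each $z_j$ is computed by a polynomial-size circuit from the flags and these probes.

For all $k,j$ and $b\in\{0,1\}$, add a probe $\pi'_{kjb}$ for ``$z_j=b$ and $y^k_j=b$''. Let $D_k$ be the condition that, for some $j$, both $\pi'_{kj0}$ and $\pi'_{kj1}$ are idle.

\para{Hints} A \emph{hint} against color $c$ at node $u$, under a condition $E$, is a new block for $E$ with output type $(e,c)$, where $e\notin L_u$. Such an $e$ exists because all lists have at most three colors. The output is joined to $u$ by an edge of weight $2$, which is not a wire. Suppose that the block is settled. If $E$ is true, this edge imposes loss at least $2$ on $u$ for color $c$, and has no effect on its other colors. If $E$ is false, it has no effect on $u$. We add two families of hints.
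\begin{itemize}
\item At each register bit $y^k_j$ and for each $b\in\{0,1\}$, a hint against the color that stands for $b$, under the condition $z_j\ne b$.
\item At each gate of the $k$th checker, a hint against each of its active colors, under the condition $D_k$.
\end{itemize}

Finally, add the anchors and weights described above. The wires are acyclic, since each block or gate reads only nodes created earlier. The construction takes polynomial time.

\subsection{Analysis}
Fix an equilibrium of the list game. By Lemmas~\ref{lem:block} and~\ref{lem:settled}, all probes and hints compute their conditions correctly, and $x_k=1$ exactly when the output of the $k$th checker is active. In particular, $D_k$ holds if and only if $y^k\ne z$. Also, $y^*=y^K$ whenever some flag is $1$.

\begin{lemma}\label{lem:load}
If $x_k=0$, then $y^k=z$.
\end{lemma}
\begin{proof}
Suppose that $x_k=0$ and $y^k_j\ne z_j$ for some $j$. Then $D_k$ holds, so every active gate of the $k$th checker has loss at least $2$. If there is such a gate, let $g$ be the last one in the numbering. Its outgoing wires lead to later gates of this checker or to the flag $x_k$, and all of these are idle. If $g$ became idle, then by~\eqref{eq:wire} no wire at $g$ would be monochromatic. The hints at $g$ affect only its active colors. Its loss would thus drop to $1$, the weight of its anchor edge. So all gates of the $k$th checker are idle.

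Now consider the node $y^k_j$. Its wires lead to gates of this checker and to the probes $\pi_{kj}$, $\pi'_{kj0}$ and $\pi'_{kj1}$. The first probe is idle because $x_k=0$, and the other two are idle because $y^k_j\ne z_j$. Only its hints can therefore cause it a loss. Its present color has loss $2$ and its other color has loss $0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:reject}
If $x_k=0$, then $\Phi_k(z)$ is false.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:load} we have $y^k=z$, so $D_k$ is false and the hints have no effect on the $k$th checker. Suppose that a gate $g$ of this checker is idle but has a free color $c$. Its anchor gives it loss at least $1$. No input of $g$ holds $c$, and neither does its anchor. No gate fed by $g$ has $c$ in its list. This follows from statement~1 of Lemma~\ref{lem:block} within the checker, and from the types $(1,2)$ and $(3,1)$ for the wire to the flag. Switching to $c$ would thus give $g$ loss $0$, a contradiction.

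All gates of the checker are therefore settled, and its output is active if and only if $\Phi_k(z)$ is true. Since $x_k=0$, the output is idle.
\end{proof}

\begin{lemma}\label{lem:optimum}
The string $y^*$ is a local optimum of $f$.
\end{lemma}
\begin{proof}
Let $x=(x_1,\dots,x_q)$. We claim that $f(y^*)\ge x$ coordinatewise. This is clear if $x=0$. Otherwise the output of the $K$th checker is active and all its gates are sound, so $\Phi_K(y^K)$ is true. The claim follows because $y^*=y^K$ and $x_l=0$ for $l>K$.

If $y^*$ is not a local optimum, then $f(z)$ is lexicographically larger than $f(y^*)$, and hence larger than $x$. Let $k$ be the first position where $f(z)$ and $x$ differ. Then $f_k(z)=1$, $x_k=0$, and $f_l(z)=x_l$ for all $l<k$. So $\Phi_k(z)$ is true, contrary to Lemma~\ref{lem:reject}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}(b)]
Membership in \pls\ was recalled in Section~\ref{sec:binary}. By Lemma~\ref{lem:optimum}, a solution of the \textsc{Flip} instance can be read from any equilibrium of the list game. That game has four colors and lists of size at most three, so Lemma~\ref{lem:list} gives both hardness statements.
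\end{proof}

\section{Concluding remarks}
Whether a network guarantees equilibria in \csr\ games is decided by its triples of nodes, and whenever it does, an equilibrium can be computed efficiently. For binary preferences on undirected networks, computing an equilibrium becomes \pls-complete exactly when there are at least four objects and a node may want three of them.

Two restricted models are not settled by these results. First, if only sum utilities are allowed and the server must also be very far from every node, skew-freeness remains sufficient, but we have not characterized the networks that guarantee equilibria. Second, our hardness proof uses many distinct costs. It does not decide the complexity of the model of~\cite{EB}, with hop distances and full interest sets, when the number of objects is part of the input.

\end{document}
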